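# Limit spaces classify nuclear automata up to stable equivalence, and the classification is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi, Henriques and Nekrashevych proved that a *smooth* nuclear automaton can be recovered from its limit groupoid with the shift, and that this system determines the automaton up to equivalence. We recover *every* nuclear automaton from its limit system. We show that two nuclear automata have Morita equivalent limit systems exactly when they are *stably equivalent*. Stable equivalence agrees with equivalence for recurrent, spherically transitive automata, but is strictly coarser in general. It is undecidable, even for automata generating subgroups of $\mathbb Z^3$. Consequently, topological conjugacy of expanding self-coverings presented by automata is undecidable.

## 1. Introduction

### 1.1. Setting

Alphabets are finite, with at least two letters. The *sections* of an isomorphism of rooted trees $\varphi:A^*\to B^*$ are defined by $\varphi(vw)=\varphi(v)\,\varphi|_v(w)$. They satisfy $(\varphi\psi)|_v=\varphi|_{\psi(v)}\psi|_v$.

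A group $G\le\operatorname{Aut}A^*$ is *self-similar* if it contains the sections of its elements. It is *contracting* if, moreover, there is a finite set that contains $g|_v$ for each $g\in G$ and all sufficiently long $v$. The smallest such set is the *nucleus*.

A *nuclear automaton* is the nucleus $N$ of a contracting group, with output $g(a)$ and transition $g|_a$. The set $N$ contains $1$ and is closed under inverses and sections. Each of its elements has the form $g|_a$ with $g\in N$ and $a\in A$, and $N$ is also the nucleus of $\langle N\rangle$.

We call $N$ *spherically transitive* if $\langle N\rangle$ is transitive on each $A^n$. We call it *recurrent* if $\{g|_v: g\in\langle N\rangle,\ g(v)=v\}=\langle N\rangle$ for every $v$.

Self-similar groups $G\le \operatorname{Aut}A^*$ and $G'\le\operatorname{Aut}B^*$ are *equivalent* if some tree isomorphism $\varphi:A^*\to B^*$ satisfies
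$$\varphi G\varphi^{-1}=G',\qquad \varphi|_a\in\varphi G\quad(a\in A).$$
Nuclear automata are *equivalent* if the groups they generate are. In [BHN], $\varphi$ is also required to have finitely many sections. For contracting groups this is automatic (Propositions 5 and 7 below).

Let $\Omega$ be the space of left-infinite words $\xi=\dots x_2x_1$ over $A$. The *limit groupoid* $L(N)$ has object space $\Omega$ and arrows
$$(\xi,(g_n)_{n\ge0}),\qquad g_n\in N,\quad g_n|_{x_n}=g_{n-1}.$$
Such an arrow goes from $\xi$ to $\dots g_2(x_2)g_1(x_1)$. In a contracting group with nucleus $N$, every sequence that satisfies this recursion and takes finitely many values lies in $N$. Arrows can therefore be composed coordinatewise.

The shift $f$ deletes $x_1$ and $g_0$. It induces a map $\bar f$ on the orbit space $J(N)$. We call $N$ *regular* if $L(N)$ has trivial isotropy groups.

### 1.2. Previous results

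Bartholdi, Henriques and Nekrashevych [BHN, §6] proved two statements for nuclear automata that are *smooth*. This condition implies recurrence, spherical transitivity and arcwise connectedness of $L(N)$.

* The automaton $N$ is recovered from $(L(N),f)$ by monodromy along suitable paths.
* Two such automata are equivalent if and only if their limit systems are Morita equivalent.

Nekrashevych [N05, Ch. 5] reconstructs finitely generated, recurrent, spherically transitive contracting groups from a differently defined limit orbispace. In [N13, §6] he shows that expanding self-coverings of path-connected spaces correspond to the regular groups in this class, with conjugacy corresponding to equivalence.

He also has a more general iterated monodromy construction that does not require path connectedness, from which an expanding covering of a space can be recovered ([N22, §4.3.1 and Prop. 4.5.23], as summarized in [N26, §2]). I do not claim that recovery statement as new.

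To my knowledge, these results do not determine when two arbitrary nuclear automata have the same limit system. Theorem B shows that equivalence is not the answer.

On the algorithmic side, conjugacy of one-sided shifts of finite type is decidable by Williams [W]. This covers the zero-dimensional expanding coverings. Conjugacy of cellular automata is undecidable by Jalonen and Kari [JK], who also note that it is decidable for positively expansive ones. I know of no earlier undecidability result for conjugacy of expanding coverings.

### 1.3. New results

Call a self-similar group $K$ *saturated* if it contains every $g\in\operatorname{Aut}A^*$ whose first-level sections lie in $K$. For a nuclear automaton $N$, put
$$\widehat N=\{g\in\operatorname{Aut}A^*:\ g|_v\in N\text{ for all sufficiently long }v\}.$$
Replacing $N$ by $\langle N\rangle$ on the right gives the same set. Hence $\widehat N$ is the smallest saturated group containing $N$, and its nucleus is $N$. Every saturated contracting group has this form.

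**Definition.** Nuclear automata $N,N'$ are *stably equivalent* if $\widehat N$ and $\widehat{N'}$ are equivalent.

Covering systems are compact groupoids with a self-covering. The terms *expanding* and *faithful* are defined in §2, and *linked* in §3. A *frame* (§4) replaces the base point and connecting paths of [BHN].

**Theorem A.** Every frame of a linked expanding covering system defines a nuclear automaton. For arbitrary nuclear automata $N,N'$, the following hold.

1. A suitable frame of $(L(N),f)$ gives exactly $N$. The automata given by all its frames are exactly those stably equivalent to $N$.
2. $(L(N),f)$ and $(L(N'),f)$ are Morita equivalent if and only if $N$ and $N'$ are stably equivalent. For regular automata, this holds if and only if $(J(N),\bar f)$ and $(J(N'),\bar f)$ are topologically conjugate.
3. The two constructions induce inverse bijections between stable equivalence classes of nuclear automata and Morita classes of faithful linked expanding covering systems. Spherically transitive automata correspond to systems with connected orbit space. An expanding system with connected orbit space is automatically linked.

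**Theorem B.**

1. Recurrent, spherically transitive nuclear automata are stably equivalent if and only if they are equivalent.
2. There is a spherically transitive nuclear automaton that is stably equivalent to the binary odometer and generates a group not isomorphic to $\mathbb Z$.

Thus Theorems A and B(1) contain the classification in [BHN]. They also apply to the example of [BHN, §7.6], whose limit groupoid is not arcwise connected. By B(2), that classification becomes false if smoothness is simply deleted.

**Theorem C.** Morita equivalence of limit systems of nuclear automata is recursively enumerable but undecidable. It remains undecidable for regular automata generating subgroups of $\mathbb Z^3$. In particular, no algorithm decides topological conjugacy of positively expansive self-coverings of compact metric spaces presented by regular nuclear automata.

The automata used for Theorem C are not spherically transitive. I do not settle decidability for connected limit spaces.

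## 2. Covering systems

Arrows compose like functions, and objects are identified with unit arrows.

A *covering system* $(\mathcal G,f)$ of degree $d\ge2$ consists of a compact metrizable groupoid $\mathcal G$, with nonempty object space $X$, and a continuous functor $f:\mathcal G\to\mathcal G$ such that:

* $f:X\to X$ is a $d$-sheeted covering;
* for every arrow $\gamma$ and every $x\in f^{-1}(s\gamma)$, exactly one arrow with source $x$ maps to $\gamma$.

By compactness, $f:\mathcal G\to\mathcal G$ is the pullback of $f:X\to X$ along $s$, so it is also a covering. Lifts of units are units.

The system is *expanding* if $f$ is positively expansive on $\mathcal G$. This means that, for some $c>0$, arrows whose forward orbits stay within distance $c$ are equal.

Let $T_x=\bigsqcup_{n\ge0}f^{-n}(x)$ be the tree of preimages of $x$. The subtree below a vertex $z$ is $T_z$. For an isomorphism $h:T_x\to T_y$, write $h[z]:T_z\to T_{h(z)}$ for its *restriction* at $z$.

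Lifting an arrow $\gamma$ through the iterates of $f$ gives an isomorphism $\theta_\gamma:T_{s\gamma}\to T_{t\gamma}$. This assignment is functorial, and the restrictions of $\theta_\gamma$ are the isomorphisms associated with the lifts of $\gamma$. The system is *faithful* if every loop $\gamma$ with $\theta_{f^n\gamma}=\mathrm{id}$ for all $n\ge0$ is a unit.

### Morita equivalence

Two covering systems $\mathcal G,\mathcal G'$ are *Morita equivalent* if there is a covering system
$$\mathcal G''=\mathcal G\sqcup P\sqcup P^{-1}\sqcup\mathcal G'$$
on $X\sqcup X'$ that restricts to the given systems, and each of whose orbits meets both $X$ and $X'$. Here $P$ is the set of arrows from $X'$ to $X$. A Morita equivalence induces a conjugacy of orbit spaces.

Equivalently, one gives a compact metrizable space $P$ with:

* continuous surjections $\alpha:P\to X'$ and $\beta:P\to X$;
* commuting continuous actions of $\mathcal G$ on the left and $\mathcal G'$ on the right, free and transitive on the fibres of $\alpha$ and $\beta$ respectively;
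* a continuous equivariant map $f:P\to P$ such that $\alpha$ and $\beta$ send $f^{-1}(p)$ bijectively onto $f^{-1}(\alpha p)$ and $f^{-1}(\beta p)$.

The remaining operations of $\mathcal G''$ then have closed graphs, so they are continuous. The usual composition $(P\times_{X'}P')/\mathcal G'$ shows that Morita equivalence is transitive.

This is the notion of [BHN], although there $P$ is not assumed compact metrizable. Indeed, they require $P/\mathcal G'\to X$ to be a homeomorphism. Since $\mathcal G'$ is compact, $P\to X$ is then closed with compact fibres, so $P$ is compact. Continuity of the division map $P\times_XP\to\mathcal G'$ makes the diagonal of $P$ a closed $G_\delta$, so $P$ is metrizable.

**Lemma 1.** $(L(N),f)$ is a faithful expanding covering system. The space $J(N)$ is connected if and only if $N$ is spherically transitive.

*Proof.* The arrow space is a one-sided subshift over $A\times N$, so $f$ is positively expansive. The unique lift of $\gamma=(\xi,(g_n))$ at $\xi a$ is obtained by appending the state $g_0|_a$.

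Identify $T_\xi$ with $A^*$ by $\xi v\leftrightarrow v$. Then $\theta_{f^n\gamma}=g_n$, which gives faithfulness.

Clopen subsets of $J(N)$ correspond to unions of orbits of the form $\Omega W$, with $W\subseteq A^n$. Every pair in $N\times A^n$ occurs as $(g_n,x_n\dots x_1)$ in some arrow. So $\Omega W$ is a union of orbits exactly when $W$ is $N$-invariant. ∎

**Lemma 2.** If $N$ is regular, then $\bar f$ is a positively expansive covering, and $(L(N),f)$ is Morita equivalent to the space $(J(N),\bar f)$, regarded as a groupoid of units.

*Proof.* The orbit relation is closed, so $J(N)$ is compact metrizable. Let $\pi:\Omega\to J(N)$ be the quotient map. By regularity, $(s,t)$ embeds $L(N)$ in $\Omega^2$. Hence there is $m\geq1$ such that the state $g_0(\gamma)$ is determined by the last $m$ letters of $s\gamma$ and $t\gamma$.

Suppose the forward orbits of $\pi\xi$ and $\pi\eta$ stay sufficiently close. By compactness, for each $n$ there is an arrow $\gamma_n$ whose endpoints agree with $f^n\xi$ and $f^n\eta$ in the last $m+1$ letters. Then
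$$g_1(\gamma_n)=g_0(f\gamma_n)=g_0(\gamma_{n+1}).$$
So $(\xi,(g_0(\gamma_n))_n)$ is an arrow from $\xi$ to $\eta$. This proves positive expansivity.

By lifting arrows, the preimages of $\pi\xi$ are the points $\pi(\xi a)$. They are distinct: an arrow from $\xi a$ to $\xi b$ lifts a loop, hence a unit. Thus $\bar f$ is exactly $|A|$-to-one. Expansivity separates the points of each fibre uniformly, so compactness implies that $\bar f$ is a covering. Finally, take $P=\Omega$, $\alpha=\mathrm{id}$ and $\beta=\pi$. ∎

## 3. Asymptotic isomorphisms

Fix an expanding covering system. We replace paths by isomorphisms of preimage trees. Comparing the preimage trees of nearby points is a standard device, used in particular by Nekrashevych.

By Reddy's theorem [R], a positively expansive map of a compact metrizable space expands small distances by a uniform factor greater than $1$, in some compatible metric. Since $f$ is also open, we can choose a metric $\rho$ on $\mathcal G$ and constants $\varepsilon>0$ and $0<\lambda<1$ such that:

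* distinct points of a fibre of $f$ are more than $3\varepsilon$ apart;
* if $\rho(f\gamma,\eta)<\varepsilon$, then $\eta$ has a preimage within $\lambda\rho(f\gamma,\eta)$ of $\gamma$.

For $\rho(x,y)<\varepsilon$, induction on the level gives a unique isomorphism $\kappa_{y,x}:T_x\to T_y$ moving every vertex by less than $\varepsilon$. It moves vertices of level $n$ by at most $\lambda^n\rho(x,y)$, and its restrictions are again maps $\kappa$. If $x,y,z$ are pairwise less than $\varepsilon$ apart, separation of fibres gives
$$\kappa_{z,y}\kappa_{y,x}=\kappa_{z,x}.\tag{1}$$
The same construction applies to preimage trees of arrows.

For $0<\delta\le\varepsilon$, let $U_\delta$ be the set of isomorphisms
$$\kappa_{y,t\gamma}\,\theta_\gamma\,\kappa_{s\gamma,x}:T_x\to T_y,\qquad x,y\in X,\quad\rho(x,s\gamma)<\delta,\quad \rho(y,t\gamma)<\delta.$$
Put $U=U_\varepsilon$. Each $U_\delta$ is closed under inverses, and the level-$n$ restrictions of its elements lie in $U_{\lambda^n\delta}$.

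**Lemma 3.**

(a) There is $\delta_0>0$ such that $\rho(\gamma,\gamma')<\delta_0$ implies $\kappa_{t\gamma',t\gamma}\theta_\gamma=\theta_{\gamma'}\kappa_{s\gamma',s\gamma}$.

(b) For every $\delta$ there is $\delta'$ with $U_{\delta'}U_{\delta'}\subseteq U_\delta$.

(c) For fixed $x,y$, only finitely many elements of $U$ map $T_x$ to $T_y$.

(d) $\bigcap_\delta U_\delta=\{\theta_\gamma:\gamma\in\mathcal G\}$.

*Proof.* (a) Choose $\delta_0\le\varepsilon$ so that $s$ and $t$ send pairs at distance less than $\delta_0$ to pairs at distance less than $\varepsilon$. These maps induce isomorphisms $T_\gamma\to T_{s\gamma}$ and $T_\gamma\to T_{t\gamma}$, and $\theta_\gamma=ts^{-1}$. By uniqueness of $\kappa$, they carry $\kappa_{\gamma',\gamma}$ to $\kappa_{s\gamma',s\gamma}$ and $\kappa_{t\gamma',t\gamma}$ respectively.

(b) Otherwise, choose $h_j\in U_{1/j}U_{1/j}\setminus U_\delta$, built from arrows $\eta_j$ and $\gamma_j$. Along a subsequence these converge to composable arrows $\eta$ and $\gamma$. By (a) and (1), for large $j$,
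$$h_j=\kappa_{y_j,t\eta}\,\theta_{\eta\gamma}\,\kappa_{s\gamma,x_j},$$
where $x_j\to s\gamma$ and $y_j\to t\eta$. Then $h_j\in U_\delta$ for large $j$, a contradiction.

(c) By (a) and (1), two admissible arrows at distance less than $\delta_0$ define the same isomorphism $T_x\to T_y$. Now use compactness of $\mathcal G$.

(d) Suppose $h:T_x\to T_y$ lies in $U_{1/j}$, with arrow $\gamma_j$, for all large $j$. A limit point $\gamma$ of the $\gamma_j$ goes from $x$ to $y$, and (a) gives $h=\theta_\gamma$. The other inclusion is clear. ∎

Let $B_n$ be the set of isomorphisms $T_x\to T_y$, for $x,y\in X$, whose level-$n$ restrictions all lie in $U$. These sets increase with $n$. Call the elements of $\mathcal H=\bigcup_nB_n$ *asymptotic*. Call a subset of $\mathcal H$ *bounded* if it lies in some $B_n$. Write $\mathcal H(x,y)$ for the asymptotic isomorphisms from $T_x$ to $T_y$.

An isomorphism is asymptotic exactly when, for every $\delta$, all its sufficiently deep restrictions lie in $U_\delta$. The maps $\kappa$ for two admissible metrics agree on sufficiently close pairs. Hence $\mathcal H$ does not depend on $\rho$, $\varepsilon$ or $\lambda$.

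By Lemma 3(b), there is $k\ge1$ such that the level-$k$ restrictions of elements of $UU$ lie in $U$. Thus
$$B_nB_n\subseteq B_{n+k},\qquad B_n^{-1}=B_n.\tag{2}$$
We will use the following consequences.

* $\mathcal H$ is a groupoid. Products, inverses and restrictions of bounded sets are bounded.
* An isomorphism is asymptotic if and only if all its first-level restrictions are.
* Bounded subsets of $\mathcal H(x,y)$ are finite. Indeed, an element of $B_n$ is determined by its action and restrictions at level $n$, and Lemma 3(c) applies.

The system is *linked* if $\mathcal H(x,y)\ne\varnothing$ for all $x,y\in X$. The $\mathcal H$-orbits are open and $\mathcal G$-invariant. Therefore **an expanding system with connected orbit space is linked**.

## 4. The automaton of a system

Let $(\mathcal G,f)$ be linked and expanding. A *frame* consists of a point $o\in X$, a bijection $a\mapsto o_a$ from an alphabet $A$ to $f^{-1}(o)$, and elements $e_a\in\mathcal H(o,o_a)$.

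Starting from $o_\varnothing=o$ and $e_\varnothing=\mathrm{id}$, define $o_{va}=e_v(o_a)$ and $e_{va}=e_v[o_a]e_a$. Then $e_v\in\mathcal H(o,o_v)$, and
$$o_{vw}=e_v(o_w),\qquad e_{vw}=e_v[o_w]\,e_w.\tag{3}$$
The map $\Lambda(v)=o_v$ is a tree isomorphism $A^*\to T_o$. The *group of the frame* is
$$K=\Lambda^{-1}\mathcal H(o,o)\Lambda.$$

If primes denote a second frame, $h:T_o\to T_{o'}$ is an isomorphism, and $\varphi=\Lambda'^{-1}h\Lambda$, then (3) gives
$$\varphi|_v=\Lambda'^{-1}\,(e'_{\varphi(v)})^{-1}\,h[o_v]\,e_v\,\Lambda.\tag{4}$$

**Proposition 4.** The set $\{e_v:v\in A^*\}$ is bounded. The group $K$ is saturated and contracting.

*Proof.* The first assertion is an analogue of [N05, Prop. 2.11.5]. Choose $m$ such that $e_w\in B_m$ whenever $|w|\le k$. If $e_v\in B_{m+k}$ and $|w|=k$, then $e_v[o_w]\in B_m$. So $e_{vw}\in B_{m+k}$ by (2) and (3). By induction, every $e_v$ lies in $B_{m+k}$.

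Apply (4) with the two frames equal. It shows that all first-level sections of $\Lambda^{-1}h\Lambda$ lie in $K$ exactly when all first-level restrictions of $h$ are asymptotic. Hence $K$ is self-similar and saturated.

For asymptotic $h$ and long $v$, we have $h[o_v]\in U$. The middle product in (4) then lies in $B_{m+3k}\cap\mathcal H(o,o)$, a finite set independent of $h$. ∎

The *automaton of the frame* is the nucleus $N$ of $K$. Thus $K=\widehat N$.

**Proposition 5.** Any two frames have equivalent groups. Conversely, let $K$ be the group of a frame, and suppose a tree isomorphism $\varphi:A^*\to B^*$ satisfies $\varphi|_a\in\varphi K$ for all $a$. Then $\varphi K\varphi^{-1}$ is the group of another frame, and $\varphi$ has finitely many sections.

*Proof.* Given two frames, choose $h\in\mathcal H(o,o')$ and put $\varphi=\Lambda'^{-1}h\Lambda$. Then $\varphi K\varphi^{-1}=K'$. By (4), every section of $\varphi$ lies in $\Lambda'^{-1}\mathcal H(o,o')\Lambda=\varphi K$. The middle products in (4) form a bounded set, so there are finitely many sections.

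For the converse, write $\varphi|_a=\varphi g_a$. Define a frame by
$$o'=o,\qquad e'_{\varphi(a)}=e_a\Lambda g_a^{-1}\Lambda^{-1}.$$
Since $\varphi^{-1}(\varphi(a)w)=a\,g_a^{-1}\varphi^{-1}(w)$, the map $\Lambda\varphi^{-1}$ satisfies the recursion $\Lambda'(bw)=e'_b\Lambda'(w)$ that determines $\Lambda'$. Hence $\varphi=\Lambda'^{-1}\Lambda$, and the first paragraph applies with $h=\mathrm{id}$. ∎

**Proposition 6.** Frames of Morita equivalent linked expanding systems have equivalent groups.

*Proof.* Let $\mathcal G''=\mathcal G\sqcup P\sqcup P^{-1}\sqcup\mathcal G'$ be a Morita equivalence. We first show that it is expanding. Its four pieces are clopen and $f$-invariant, so it suffices to consider $p,q\in P$ whose forward orbits stay very close.

Expansivity on $X'$ and $X$ gives $sp=sq$ and $tp=tq$. By uniform continuity of the groupoid operations, the orbit of $q^{-1}p\in\mathcal G'$ stays close to that of the unit $p^{-1}p$. Hence $p=q$.

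The set $X$ is clopen and completely invariant. For small $\delta$, the elements of $U_\delta$ between points of $X$ are therefore the same in $\mathcal G$ and in $\mathcal G''$. So the asymptotic isomorphisms between such points are also the same. This holds for $X'$ too.

It follows that $\mathcal G''$ is linked, and that frames of either original system are frames of $\mathcal G''$ with the same groups. Apply Proposition 5. ∎

**Proposition 7.** For every nuclear automaton $N$, the system $(L(N),f)$ is linked and has a frame with group $\widehat N$.

*Proof.* Use the usual subshift metric, and identify each $T_\xi$ with $A^*$. Every $\kappa$ becomes the identity, and $\theta_\gamma$ becomes $g_0(\gamma)\in N$. We claim that $\mathcal H(\xi,\eta)=\widehat N$ for all $\xi,\eta$.

Elements of $U$ become elements of $N$, so $\mathcal H(\xi,\eta)\subseteq\widehat N$.

Conversely, let $g\in\widehat N$, and choose $n$ with $g|_v\in N$ for all $v\in A^n$. For each such $v$, choose an arrow $\gamma_v$ with $g_0(\gamma_v)=g|_v$. For $w\in A^j$, its lift at $(s\gamma_v)w$ has state $g|_{vw}$. The endpoints of this lift agree with $\xi vw$ and $\eta g(vw)$ in the last $j$ letters. So for large $j$, all level-$(n+j)$ restrictions of $g:T_\xi\to T_\eta$ lie in $U$. This proves the claim.

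Now take any $o\in\Omega$, put $o_a=oa$, and let $e_a(ow)=oaw$. This is a frame with group $\widehat N$. ∎

## 5. Recovering the system

**Proposition 8.** Let $N$ be the automaton of a frame of a faithful linked expanding system $(\mathcal G,f)$. Then $(L(N),f)$ is Morita equivalent to $(\mathcal G,f)$.

*Proof.* Identify $K=\widehat N$ with $\mathcal H(o,o)$ through $\Lambda$.

**Step 1: a covering of $X$.** Put $Y=\bigsqcup_{x\in X}\mathcal H(o,x)$, with projection $r:Y\to X$. Give $Y$ the topology with basic sets
$$\{\kappa_{y,r(h)}h:\ y\in X,\ \rho(y,r(h))<\delta\},\qquad \delta\le\varepsilon/2.$$
By (1), $r$ is a covering, trivial over balls of radius $\varepsilon/2$. The group $K$ acts on the right by deck transformations. By Lemma 3(a), the left action $(\gamma,h)\mapsto\theta_\gamma h$ is continuous.

Every bounded subset of $Y$ lies in a bounded compact metrizable subset. To see this, cover $X$ by finitely many closed balls of radius $\varepsilon/4$. A bounded set meets only finitely many sheets over each ball, because transport to the centre gives a bounded subset of one fibre. The union of these sheets has the required properties.

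Define
$$h\cdot v=h[o_v]e_v\qquad(h\in Y,\ v\in A^*).$$
By (3), this is a right action of $A^*$, and $r(h\cdot v)=h(o_v)$. It is continuous, because restrictions of a map $\kappa$ are maps $\kappa$ between closer points. By (4),
$$(hg)\cdot a=(h\cdot g(a))\,g|_a\qquad(g\in K).\tag{5}$$

**Step 2: the space $P$.** Let $P$ consist of the pairs $(\xi,(h_n)_{n\ge0})$, where $\xi=\dots x_2x_1\in\Omega$ and $(h_n)$ is a bounded sequence in $Y$ satisfying
$$h_{n-1}=h_n\cdot x_n\qquad(n\ge1).\tag{6}$$
For such a point $p$, put $\alpha(p)=\xi$ and $\beta(p)=r(h_0)$. Then $r(h_n)=f^n\beta(p)$.

For $v=x_{n+j}\dots x_{n+1}$ we have $h_n=h_{n+j}[o_v]e_v$, and the first factor lies in $U$ when $j$ is large. By Proposition 4, all coordinates of all points of $P$ therefore lie in a single bounded set.

Since the system is linked and $X$ is compact, there is a bounded set $Y_0\subseteq Y$ with $r(Y_0)=X$. Choose a bounded compact metrizable $C\subseteq Y$ containing $Y_0\cdot A^*$ and all coordinates of points of $P$. Then $P$ is the closed subset of $\Omega\times\prod_{n\ge0}C$ defined by (6), so it is compact metrizable.

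Let $P_j$ be the subset of this product on which (6) holds for $n\le j$. Any $h_j\in Y_0$ and any $\xi$ extend to a point of $P_j$. Hence $\alpha(P_j)=\Omega$. Given $y\in X$, choose $h_j\in Y_0$ above $f^jy$, and choose $x_j\dots x_1$ with $h_j(o_{x_j\dots x_1})=y$. This shows that $\beta(P_j)=X$. The compact sets $P_j$ decrease to $P$, so both maps are surjective on $P$.

**Step 3: the actions.** For $\gamma\in\mathcal G$ with source $\beta(p)$, and $\ell=(\xi',(g_n))\in L(N)$ with target $\alpha(p)$, set
$$\gamma p=(\xi,(\theta_{f^n\gamma}h_n)),\qquad p\ell=(\xi',(h_ng_n)).$$
The first satisfies (6) because the restriction of $\theta_{f^n\gamma}$ at $f^{n-1}s\gamma$ is $\theta_{f^{n-1}\gamma}$. The second satisfies (6) by (5). Both sequences are bounded.

These actions commute and are continuous. The right action is plainly free. The left action is free by faithfulness.

**Step 4: transitivity on fibres.** Let $p=(\xi,(h_n))$ and $p'=(\xi',(h'_n))$.

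Suppose $\beta(p)=\beta(p')=y$. Then $g_n=h_n^{-1}h'_n$ is a bounded sequence in $K$, so it takes finitely many values. Since
$$h_n(o_{x_n})=f^{n-1}y=h'_n(o_{x'_n}),$$
we have $g_n(x'_n)=x_n$. Equations (5) and (6) give $g_n|_{x'_n}=g_{n-1}$. Thus $\ell=(\xi',(g_n))$ is an arrow of $L(N)$, and $p'=p\ell$.

Suppose instead that $\xi=\xi'$. Put $y=\beta(p)$ and $q_n=h'_nh_n^{-1}$. By (6), $q_{n-1}$ is the restriction of $q_n$ at the first-level vertex $f^{n-1}y$. The sequence $(q_n)$ is bounded, so each $q_n$ lies in every $U_\delta$. By Lemma 3(d), $q_n=\theta_{\gamma_n}$ for some arrow $\gamma_n$.

Lift $\gamma_n$ through $f^n$ to an arrow $\eta_n$ with source $y$. Then $\theta_{f^j\eta_n}=q_j$ for $j\le n$. By Lemma 3(a), a limit point $\gamma$ of $(\eta_n)$ satisfies $\theta_{f^j\gamma}=q_j$ for all $j$. Thus $p'=\gamma p$.

**Step 5: the shift.** Deleting $x_1$ and $h_0$ defines a continuous equivariant map $f:P\to P$. The preimages of $p$ are obtained by appending a letter $a$ and the coordinate $h_0\cdot a$. Their images under $\alpha$ and $\beta$ are $\xi a$ and $h_0(o_a)$. These run bijectively through $f^{-1}(\alpha p)$ and $f^{-1}(\beta p)$. Hence $P$ is a Morita equivalence. ∎

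**Proof of Theorem A.** Proposition 4 defines the automaton of a frame. Part 1 follows from Propositions 5 and 7.

If $L(N)$ and $L(N')$ are Morita equivalent, Propositions 6 and 7 show that $N$ and $N'$ are stably equivalent. Conversely, if they are stably equivalent, then $N'$ is the automaton of a frame of $L(N)$, and Lemma 1 and Proposition 8 give a Morita equivalence. Lemma 2 gives the assertion about regular automata. This proves part 2.

Part 3 follows from part 2, Propositions 6–8, Lemma 1 and the last observation of §3. ∎

## 6. Stable equivalence and equivalence

**Lemma 9.** A tree isomorphism $\varphi:A^*\to B^*$ is an equivalence from $\widehat N$ to $\widehat{N'}$ if and only if, for all $a\in A$ and $b\in B$,
$$\varphi^{-1}(\varphi|_a)\in\widehat N,\quad \varphi\,(\varphi^{-1}|_b)\in\widehat{N'},\quad \varphi N\varphi^{-1}\subseteq\widehat{N'},\quad \varphi^{-1}N'\varphi\subseteq\widehat N.$$
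Consequently, equivalent automata are stably equivalent, and stable equivalence is recursively enumerable.

*Proof.* Necessity follows from the definition and the identity $\varphi^{-1}|_{\varphi(a)}=(\varphi|_a)^{-1}$.

For sufficiency, the first condition and Propositions 4, 5 and 7 show that $\varphi\widehat N\varphi^{-1}$ is saturated. It contains $N'$, so it contains $\widehat{N'}$. The symmetric argument gives equality.

An equivalence from $\langle N\rangle$ to $\langle N'\rangle$ satisfies the four conditions. Finally, by Proposition 5 it suffices to enumerate finite automata $\varphi$. The conditions are decidable for these: a finite-state automorphism lies in $\widehat N$ exactly when all its sections reachable from a cycle of its automaton lie in $N$. ∎

For $N=N'=\{1\}$, these are synchronization conditions on $\varphi$ and its inverse. Compare the transducer description of automorphisms of the one-sided shift by Bleak, Cameron and Olukoya [BCO].

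**Proof of Theorem B(1).** Lemma 9 gives one direction. For the other, put $G=\langle N\rangle$ and $G'=\langle N'\rangle$. Let $\varphi$ be an equivalence from $\widehat N$ to $\widehat{N'}$, with $\varphi|_a=\varphi g_a$.

By finite generation, there is $n$ such that all level-$n$ sections of $\varphi G\varphi^{-1}$ lie in $G'$, and all level-$n$ sections of $\varphi^{-1}G'\varphi$ and of the $g_a$ lie in $G$. Fix $v\in A^n$ and put $\psi=\varphi|_v$. For $g\in G$,
$$(\varphi g\varphi^{-1})|_{\varphi(v)}=\varphi|_{g(v)}\,g|_v\,\psi^{-1}\in G'.\tag{7}$$
Letting $g$ range over the stabilizer of $v$, recurrence gives $\psi G\psi^{-1}\subseteq G'$. By symmetry, equality holds.

Spherical transitivity and (7) now give $\varphi|_w\in G'\psi G=\psi G$ for every $w\in A^n$. For $a\in A$, write $va=bw$ with $b\in A$ and $|w|=n$. Then
$$\psi|_a=(\varphi g_b)|_w=\varphi|_{g_b(w)}\,g_b|_w\in\psi G.$$
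So $\psi$ is an equivalence from $G$ to $G'$. ∎

**Proof of Theorem B(2).** The odometer is $N=\{1,\tau,\tau^{-1}\}$, where $\tau(0w)=1w$ and $\tau(1w)=0\tau(w)$. It generates $\mathbb Z$. Let $\sigma\in\widehat N$ flip only the first letter, and define
$$\varphi(0w)=0\varphi(w),\qquad\varphi(1w)=1\varphi(\sigma w).$$
By Propositions 4, 5 and 7, $\varphi\widehat N\varphi^{-1}=\widehat{N'}$ for a nuclear automaton $N'$ stably equivalent to $N$. By Theorem A, $N'$ is spherically transitive.

Both first-level sections of the involution $\varphi\sigma\varphi^{-1}$ equal $\varphi\sigma\varphi^{-1}$. It therefore belongs to the nucleus $N'$. So $\langle N'\rangle$ has torsion. ∎

## 7. Undecidability

We construct two automata differing by a twist that can be removed exactly when a given machine is mortal. This overall strategy follows Jalonen and Kari [JK]. The construction itself encodes the machine in virtual endomorphisms of $\mathbb Z^3$.

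### 7.1. Machines as affine maps

A Turing machine is *mortal* if it halts from every configuration, with arbitrary state and arbitrary infinite tape contents. Hooper [H] proved that mortality is undecidable.

Fix a machine $M$. Encode its states and tape symbols by distinct binary blocks of a common length. Write a configuration as a pair of infinite words $(\ell,qaw)$, where $q$ is the state, $a$ is the scanned symbol, and $\ell$ is the left half-tape read outwards.

A transition that writes $b$ and enters state $q'$ gives a prefix replacement
$$(\ell,qaw)\mapsto(b\ell,q'w)\qquad\text{or}\qquad(a'\ell,qaw)\mapsto(\ell,q'a'bw),$$
according as the head moves right or left. In the second case there is one replacement for each tape symbol $a'$. Number all these *instructions* $1,\dots,m$. A *run* is a sequence of pairs of infinite binary words, each obtained from the preceding one by an instruction.

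An infinite run exists if and only if $M$ is not mortal. The only point to check is that invalid blocks cause no extra infinite runs. Apart from the leading state, each initial block is either never inspected or inspected as a tape symbol. So the blocks that do not encode tape symbols can be replaced by blanks.

By compactness, if $M$ is mortal then the lengths of runs are bounded.

Identify infinite binary words with 2-adic integers. Instruction $i$ then has the form
$$(a_i+2^{k_i}x,\ b_i+2^{l_i}y)\longmapsto(a'_i+2^{k'_i}x,\ b'_i+2^{l'_i}y),$$
with nonnegative integer parameters. On $\Gamma=\mathbb Z^3$ define
$$E_i(c,x,y)=(c,\ a_ic+2^{k_i}x,\ b_ic+2^{l_i}y),$$
and define $F_i$ in the same way from the primed parameters. Write $c(z)$ for the first coordinate of $z\in\Gamma$.

Choose a power $\mu$ of $3$ with $\mu\ge2\|E_iF_i^{-1}\|$ for all $i$. Define finite-index subgroups $D_i\le\Gamma$ and homomorphisms $\psi_i:D_i\to\Gamma$ by
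$$D_i=\mu F_i\Gamma,\qquad \psi_i(\mu F_iz)=E_iz\qquad(1\le i\le m),$$
$$D_0=5\Gamma,\qquad\psi_0(z)=\tfrac25z.$$
Every $\psi_i$ has Euclidean operator norm at most $1/2$. For $i\ge1$, the index of $D_i$ is prime to $5$.

Choose transversals $R_i$ for $\Gamma/D_i$, and let $R=\bigsqcup_{i=0}^mR_i$. For $z\in\Gamma$ and $r\in R_i$, let $z(r)\in R_i$ represent $z+r$, and set
$$z|_r=\psi_i(z+r-z(r)).$$
Then $(z+z')|_r=z|_{z'(r)}+z'|_r$. So the rule $z(rw)=z(r)\,z|_r(w)$ defines an action of $\Gamma$ on $R^*$.

**Lemma 10.**

(a) If $M$ is not mortal, then for every $n$ there are $v\in(R\setminus R_0)^n$ and $z\in\Gamma$ with $z(v)=v$ and $c(z|_v)=1$.

(b) If $M$ is mortal, there are $n\ge1$ and $u:R^n\to\mathbb Z/2$ such that
$$c(z|_v)\equiv u(z(v))-u(v)\pmod2\qquad(z\in\Gamma,\ v\in R^n).\tag{8}$$

*Proof.* (a) Take a run $(x_j,y_j)_{0\le j\le n}$ using instructions $i_1,\dots,i_n$. Only finitely many digits are inspected, so we may assume that all $x_j,y_j$ are nonnegative integers. Put $z_j=\mu^j(1,x_j,y_j)$. Then $z_j\in D_{i_j}$ and $\psi_{i_j}(z_j)=z_{j-1}$. For any $r_j\in R_{i_j}$, the element $z_n$ fixes $v=r_n\dots r_1$ and has section $z_0$ there.

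(b) Choose $n$ such that no run has $n$ steps. Suppose $z$ fixes $v=r_n\dots r_1$, where $r_j\in R_{i_j}$. Put $z_n=z$ and $z_{j-1}=z_j|_{r_j}$. Then $z_j\in D_{i_j}$ and $z_{j-1}=\psi_{i_j}(z_j)$.

If $c(z_{j-1})$ is odd, then $i_j\ne0$, because $\psi_0(D_0)=2\Gamma$. In that case $c(z_j)=\mu c(z_{j-1})$ is also odd. So if $c(z_0)$ were odd, every $z_j=(c_j,x_j,y_j)$ would have $c_j$ odd. The pairs of 2-adic integers $(x_j/c_j,y_j/c_j)$ would then form a run with instructions $i_1,\dots,i_n$, which is impossible.

Thus $c(z|_v)$ is even whenever $z(v)=v$. Choose a representative $v_0$ of each $\Gamma$-orbit in $R^n$, and set $u(z(v_0))=c(z|_{v_0})\bmod2$. The identity $(z+z')|_v=z|_{z'(v)}+z'|_v$ shows that $u$ is well defined and satisfies (8). ∎

### 7.2. The two automata

Put $A=R\times\mathbb Z/2$, and let $\chi:R\to\{0,1\}$ be the indicator function of $R_0$. For $\nu\in\{0,1\}$, let $\Gamma$ act on $A^*$ by
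$$z\big((r,e)w\big)=\big(z(r),\ e+\nu\chi(r)c(z)\big)\ z|_r(w).$$
Let $G_\nu$ be the resulting self-similar group.

*The actions are faithful.* If $z$ acts trivially, then $z\in5\Gamma$ and $2z/5$ acts trivially. So $z$ is divisible by every power of $5$, and $z=0$. Hence $G_\nu\cong\mathbb Z^3$.

*The groups are contracting, with computable nuclei.* Let $C$ be an integer bounding the norms of all representatives in $R$. Then
$$\|z|_r\|\le\tfrac12\|z\|+C.$$
The finite ball of radius $2C+1$ in $\Gamma$ is closed under sections and contains all sufficiently deep sections of each element. Repeatedly replacing this ball by its set of first-level sections gives a decreasing sequence that stabilizes at the nucleus $N_\nu$.

*The automata $N_\nu$ are regular.* The states of a loop in $L(N_\nu)$ form a bounded sequence with $z_{j-1}=\psi_{i_j}(z_j)$. Since $\|\psi_i\|\le1/2$, they all vanish.

**Proposition 11.** $N_0$ and $N_1$ are stably equivalent if and only if $M$ is mortal.

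*Proof.* Suppose $M$ is mortal, and take $n,u$ from Lemma 10(b). Define $\Theta:\Omega\to\Omega$ by replacing the $j$th letter $(r_j,e_j)$ with
$$\big(r_j,\ e_j+\chi(r_j)\,u(r_{j+n}\dots r_{j+1})\big).$$
This is a continuous involution commuting with the shift.

In both limit groupoids, an arrow is a pair $(\xi,(z_j))$, where $(z_j)$ is a bounded sequence in $\Gamma$ and $z_{j-1}=z_j|_{r_j}$. Thus
$$(\xi,(z_j))\longmapsto(\Theta\xi,(z_j))$$
is a homeomorphism $L(N_0)\to L(N_1)$ commuting with the shift. We check that it respects targets.

Put $r'_j=z_j(r_j)$. The target in $L(N_0)$ has letters $(r'_j,e_j)$. The target of the image arrow in $L(N_1)$ has letters
$$\Big(r'_j,\ e_j+\chi(r_j)\big(u(r_{j+n}\dots r_{j+1})+c(z_j)\big)\Big).$$
Applying (8) to $z_{j+n}$ and $r_{j+n}\dots r_{j+1}$ gives
$$u(r_{j+n}\dots r_{j+1})+c(z_j)\equiv u(r'_{j+n}\dots r'_{j+1})\pmod 2.$$
Also $\chi(r'_j)=\chi(r_j)$. So the new target is the image of the old one under $\Theta$.

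Composition adds the sequences $(z_j)$ in both groupoids. The two covering systems are therefore isomorphic, and Theorem A gives stable equivalence.

Now suppose $M$ is not mortal, and that $\varphi\widehat{N_1}\varphi^{-1}=\widehat{N_0}$ for some tree automorphism $\varphi$. The group $G_1\le\widehat{N_1}$ is finitely generated. So there is $n$ such that all level-$n$ sections of $\varphi G_1\varphi^{-1}$ lie in $G_0$.

Take $z$ and $v$ from Lemma 10(a), and regard $v$ as a word over $A$ with second coordinates zero. It has no letters from $R_0$, so $z\in G_1$ fixes it. Since $c(z|_v)=1$, the element $z|_v\in G_1$ acts on
$$R_0\times\mathbb Z/2\cong(\mathbb Z/5)^3\times\mathbb Z/2$$
by a translation of order $10$. Hence its conjugate
$$\varphi|_v\;z|_v\;(\varphi|_v)^{-1}=(\varphi z\varphi^{-1})|_{\varphi(v)}\in G_0$$
has a cycle of length $10$ on $A$.

But every cycle length of an element of $G_0$ on $A$ divides one of the indices $[\Gamma:D_i]$. Each index is either $125$ or prime to $5$, so none is divisible by $10$. This is a contradiction. ∎

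**Proof of Theorem C.** Recursive enumerability follows from Theorem A and Lemma 9. The regular nuclear automata $N_0,N_1$ are computable from $M$ and generate subgroups of $\mathbb Z^3$. By Lemma 2, they present positively expansive coverings. By Theorem A and Proposition 11, Morita equivalence of their limit systems and topological conjugacy of these coverings are each equivalent to mortality of $M$. Hooper's theorem completes the proof. ∎
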